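# Sharp concentration for empirical risk minimization without a second-order margin condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van de Geer and Wainwright proved that the excess risk of a regularized empirical risk minimizer concentrates at a deterministic point. Their theorem assumes a "second-order margin condition" on an unknown expected supremum, and it loses a logarithm. For convex problems we remove the logarithm and derive the margin condition from ordinary curvature of the empirical risk. We also prove a concentration inequality for general functionals of the minimizer that needs no boundedness, convexity or complexity assumption. The resulting fourth-root rate is optimal, and the logarithm is necessary in the original theorem for non-convex classes. Finally, we determine exactly which noise laws allow the faster Gaussian rate.

## 1. Setting and known results

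We follow van de Geer and Wainwright [1]. Let $X_1,\dots,X_n$ be independent, and write
$$P_nf=\frac1n\sum_i f(X_i),\qquad Pf=\mathbb EP_nf,\qquad \sigma^2(f)=\frac1n\sum_i\operatorname{Var}f(X_i).$$
Let $\mathcal F$ be a class of losses with penalty $\operatorname{pen}\ge0$. Let $f^0$ minimize $Pf$, and let $\hat f$ minimize $P_nf+\operatorname{pen}(f)$. Put
$$\tau^2(f)=P(f-f^0)+\operatorname{pen}(f),\qquad \tau_{\min}=\min_{\mathcal F}\tau,\qquad \mathcal F_s=\{f:\tau(f)\le s\}.$$
For $s\ge\tau_{\min}$ define
$$\hat E(s)=\sup_{f\in\mathcal F_s}(P_n-P)(f^0-f),\qquad E(s)=\mathbb E\hat E(s),\qquad Q(s)=s^2-E(s),$$
and let $s_0$ minimize $Q$. We assume that minimizers exist and are chosen measurably, and that suprema reduce to countable ones. Uniqueness is not needed.

The basic hypotheses are that, for all $f$ and $s$,
$$\|f-f^0\|_\infty\le K,\qquad \sigma^2(f-f^0)\le C^2P(f-f^0),\qquad 8KE(s)\le 2C^2s^2+r_0^2. \tag{B}$$
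The third inequality only specifies the number $r_0\ge0$. By the Fenchel–Young inequality, the $r_0$ defined in [1] from its Condition 4.2 satisfies it.

The **second-order margin condition** is
$$Q(s)-Q(s_0)\ge G(|s-s_0|)\quad\text{for } s\in[\tau_{\min},\tau_{\max}],\ |s-s_0|>\underline\delta. \tag{M}$$
Here $G$ is strictly convex and increasing, $G(0)=0$, $\underline\delta\ge0$ and $\tau_{\max}\ge s_0$. With $G^*$ the convex conjugate and $c_0=c_0(C,K)$, define $\delta(t)$ by
$$G(\delta(t))=G^*\big(c_0\sqrt{t/n}\big)+c_0\big((s_0+r_0)\sqrt{t/n}+t/n\big).$$
For quadratic $G$, $\delta(t)$ has the order of
$$\Psi(t)=(s_0+r_0)^{1/2}(t/n)^{1/4}+(t/n)^{1/2}.$$

The main theorem of [1], Theorem 4.1, assumes (B), Condition 4.2, and (M) with no gap to the left of $s_0$. With $\ell_n=\log(1+\tau_{\max}\sqrt n)$, it gives
$$\mathbb P\big(|\tau(\hat f)-s_0|>\max\{\underline\delta,\delta(t+\ell_n)\},\ \tau(\hat f)\le\tau_{\max}\big)\le2e^{-t}. \tag{1}$$
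The right-sided condition gives the right-sided bound. In [1], condition (M) is verified only when the centred loss is linear in the parameter. The authors remark that $\ell_n$ can be dropped when $\hat E$ is concave.

The other closest results that I know are these.

* **Gaussian sequence model.** Chatterjee [2] proved a fourth-root bound for convex constraints, and [3] treats squared-norm penalties. For every convex penalty the error in fact has fluctuations $O(n^{-1/2})$; see [1, Theorem 2.1] and [4, 5].
* **Other noise.** Remark 1 of [6] notes that Chatterjee's proof extends to noise with convex concentration.
* **Random design.** Saumard [7] observes that (M) may fail, or be hard to check, even for least squares. He treats the quadratic part of the loss as a perturbation. For a $d$-dimensional model his corollary requires $(\log n)^2\le d\le\sqrt n/\log n$.
* **Related questions.** The papers [8, 9] bound the variance or the error of the minimizer. The paper [10] treats linear functionals in smooth problems whose data satisfy a Poincaré inequality.

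## 2. New results

Call the problem **convex** if $\mathcal F=\{f_g:g\in\mathcal G\}$ with $\mathcal G$ convex, and the maps $g\mapsto f_g(x)$ and $g\mapsto\operatorname{pen}(f_g)$ are convex and continuous on segments. Write
$$\Delta(f)=P_nf+\operatorname{pen}(f)-P_n\hat f-\operatorname{pen}(\hat f).$$

**Theorem 1.** *Consider a convex problem satisfying (B).*

*(a) Under (M), for all $t>0$,*
$$\mathbb P\big(|\tau(\hat f)-s_0|>\max\{\underline\delta,\delta(t)\},\ \tau(\hat f)\le\tau_{\max}\big)\le4e^{-t}.$$
*A one-sided version of (M) gives the corresponding one-sided bound.*

*(b) Do not assume (M). Suppose that for some $\kappa\in(0,1]$ and $\eta\ge0$, with probability at least $3/4$,*
$$\Delta(f)\ge\kappa\big(\tau(f)-\tau(\hat f)\big)^2-\eta^2\quad\text{for all }f\in\mathcal F. \tag{EG}$$
*Then, with $c=c(C,K,\kappa)$,*
$$Q(s)-Q(s_0)\ge\frac\kappa8(s-s_0)^2-c\big(\eta^2+\Psi(1)^2\big)\quad\text{for all }s\ge\tau_{\min}, \tag{2}$$
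*and*
$$\mathbb P\big(|\tau(\hat f)-s_0|>c(\eta+\Psi(t))\big)\le4e^{-t}\quad\text{for all }t\ge1. \tag{3}$$

The bound (3) has the same centre as (1), with no margin hypothesis, no logarithm and no cut-off $\tau_{\max}$. The empirical growth condition (EG) is needed only with probability $3/4$. Section 5 verifies it for the linear cases of [1], for exponential families, and for random-design regression, including dimensions up to order $n/\log n$.

The next theorem assumes neither (B) nor convexity. Fix any function $f^*$, let $X'$ be an independent copy of $X=(X_1,\dots,X_n)$, and set
$$W^2=W(X,X')^2=\frac1n\sum_i\big[(\hat f-f^*)(X_i)-(\hat f-f^*)(X_i')\big]^2,$$
where $\hat f$ is computed from $X$.

**Theorem 2.** *Let $\varphi:\mathcal F\to\mathbb R$, and let $m$ be a median of $\varphi(\hat f)$. Let $\Gamma:[0,\infty)\to\mathbb R$ be nondecreasing, let $\hat v=v(X)\ge0$ be any statistic, and let $\bar v$ be a constant. Suppose that with probability at least $3/4$,*
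$$\hat v\le\bar v\quad\text{and}\quad\Delta(f)\ge\Gamma\big(|\varphi(f)-\varphi(\hat f)|\big)\ \text{ for all }f\in\mathcal F.$$
*Then for all $t>0$,*
$$\mathbb P\Big(\Gamma\big(|\varphi(\hat f)-m|\big)>2(\hat v+\bar v)\sqrt{t/n}\Big)\le16e^{-t}+8\,\mathbb P(W>\hat v).$$

Taking $\hat v$ constant shows that $W=O_{\mathbb P}(v_n)$ implies $\Gamma(|\varphi(\hat f)-m|)\le O_{\mathbb P}(v_n/\sqrt n)$, however heavy the tails of the data.

In the **sequence model** one observes $Y=g^0+\varepsilon\in\mathbb R^n$, with independent noise coordinates. The estimator $\hat g$ minimizes $\|Y-g\|_n^2+\operatorname{pen}(g)$, for a closed proper convex penalty. Here $|\cdot|$ is the Euclidean norm and $\|\cdot\|_n=|\cdot|/\sqrt n$.

**Corollary 3.** *Suppose each $\varepsilon_i$ lies in an interval of length $b$, and put $\rho^2=\mathbb E\|\hat g-\mathbb E\hat g\|_n^2$. For every $\varphi$ that is 1-Lipschitz for $\|\cdot\|_n$, with probability at least $1-32e^{-t}$,*
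$$|\varphi(\hat g)-\operatorname{med}\varphi(\hat g)|\le4\sqrt{b\rho}\,(t/n)^{1/4}+4b\sqrt{t/n}.$$

The functional $\varphi$ need not be convex. The bound involves only the variance of $\hat g$, and not its bias.

**Theorem 4 (optimality).** *There are absolute constants $c>0$ and $k_0$ such that the following hold.*

*(a) Let $k\ge k_0$ and $n\ge2k$. There is a convex polytope $\mathcal G\subset[-1,1]^n$ containing $g^0=0$ with the following property. Least squares over $\mathcal G$ with Rademacher noise satisfies (B) and (EG) with $K=3$, $C=2$, $\kappa=1$, $\eta=0$ and $r_0\asymp s_0\asymp\sqrt{k/n}$, and*
$$\inf_{a\in\mathbb R}\mathbb P\big(|\tau(\hat f)-a|\ge c\Psi(t)\big)\ge ce^{-t}\qquad(1\le t\le k).$$

*(b) Along a sequence $n\to\infty$ there are non-convex problems satisfying the hypotheses of the right-sided version of (1), with $K=2$, $C=1$, $G(u)=u^2/4$, $\underline\delta=0$ and $r_0\asymp s_0$, for which*
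$$\mathbb P\big(\tau(\hat f)-s_0\ge c\Psi(\log n)\big)\to1.$$

Thus (3) is optimal throughout the range of $t$ in which its fourth-root term dominates. Also, convexity cannot be dropped from Theorem 1(a). I do not claim that the dependence on $\eta$, or on $r_0$ when $r_0\gg s_0$, is optimal.

Part (a) shows that the Gaussian theorem [1, Theorem 2.1] fails for Rademacher noise. The last result says exactly when it holds. A law $\mu$ on $\mathbb R$ satisfies a *Poincaré inequality* if $\operatorname{Var}_\mu h\le A\int h'^2\,d\mu$ for some $A$ and all smooth Lipschitz $h$. It satisfies *Talagrand's inequality* $T_2$ if $\mathcal W_2^2(\nu,\mu)\le A\,\mathrm{KL}(\nu\|\mu)$ for some $A$ and all $\nu$, where $\mathcal W_2$ is the Wasserstein distance.

**Theorem 5.** *Let the noise be i.i.d. with non-degenerate law $\mu$, and let $T=\sqrt n\,\|\hat g-g^0\|_n$.*

*(a) $T-\operatorname{med}T$ is tight, uniformly in $n$, $g^0$ and the convex penalty, if and only if $\mu$ satisfies a Poincaré inequality.*

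*(b) A uniform bound $\mathbb P(|T-\operatorname{med}T|>u)\le Ae^{-au^2}$ holds for some $A,a>0$ if and only if $\mu$ satisfies $T_2$.*

*Both statements remain true if the penalty is restricted to indicators of closed convex sets containing $g^0$.*

## 3. Proof of Theorem 1

Write $\hat s=\tau(\hat f)$ and
$$L(f)=P_n(f-f^0)+\operatorname{pen}(f)=\tau^2(f)-(P_n-P)(f^0-f).$$
Define
$$U(s)=\inf_{f\in\mathcal F_s}L(f),\qquad \hat Q(s)=s^2-\hat E(s)=\inf_{f\in\mathcal F_s}\{L(f)+s^2-\tau^2(f)\}.$$
Then $\mathbb E\hat Q=Q$. The first lemma replaces the concavity of $\hat E$ used in [1, 2].

**Lemma 6.** *In a convex problem, let $s,s'\ge\tau_{\min}$.*

*(i) If $s\le\hat s$, then $\hat Q(s)\le U(s)$.*

*(ii) If $s$ lies between $s'$ and $\hat s$, then $\hat Q(s)\le\hat Q(s')$.*

*Proof.* Suppose $s$ lies between $\tau(f)$ and $\hat s$. By bounded convergence, $\tau$ is continuous on the parameter segment from $f$ to $\hat f$. So that segment contains a point $f'$ with $\tau(f')=s$. By convexity and the optimality of $\hat f$,
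$$\hat Q(s)\le L(f')\le L(f). \tag{4}$$
This proves (i).

For (ii), take $f\in\mathcal F_{s'}$. Either $s$ lies between $\tau(f)$ and $\hat s$, so that (4) applies, or $\tau(f)<s\le s'$. In both cases $\hat Q(s)\le L(f)+s'^2-\tau^2(f)$. Take the infimum over $f$. ∎

**Lemma 7.** *Under (B) there is $c_1=c_1(C,K)$ such that, for $Z=\hat Q(s)$ or $Z=U(s)$ and for either sign,*
$$\mathbb P\big(\pm(Z-\mathbb EZ)\ge\omega(s,t)\big)\le e^{-t},\qquad\omega(s,t)=c_1\big((s+r_0)\sqrt{t/n}+t/n\big).$$

*Proof.* We use the following result of Klein and Rio [11, Theorems 1.1 and 1.2]. Let $S=\sup_h\sum_ih_i(\xi_i)$ be a countable supremum, where the $\xi_i$ are independent and the summands are centred and bounded by $b$. If every sum has variance at most $V$, then
$$\mathbb P\big(\pm(S-\mathbb ES)\ge x\big)\le\exp\Big(-\frac{x^2}{2(V+2b\,\mathbb ES)+3bx}\Big).$$

For deterministic numbers $a_f\in[0,s^2]$, consider
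$$S=n\sup_{f\in\mathcal F_s}\{(P_n-P)(f^0-f)+a_f\}.$$
To centre the offsets, introduce independent Rademacher variables $\zeta_1,\dots,\zeta_N$ and write
$$na_f=\max_{u\in\{-1,1\}^N}\sum_{j=1}^N\frac{na_f}{N}u_j\zeta_j.$$
For large $N$ this represents $S$ in the form above, with $b=2K$ and $V\le n(C^2+1)s^2$. Since $\mathbb ES\le n(E(s)+s^2)$, hypothesis (B) gives
$$V+2b\,\mathbb ES\le n\big((2C^2+4K+1)s^2+r_0^2/2\big).$$
The choice $a_f=0$ gives $S=n(s^2-\hat Q(s))$. The choice $a_f=s^2-\tau^2(f)$ gives $S=n(s^2-U(s))$. ∎

### Part (a)

Take $c_0=4c_1$. Let $d>\max\{\underline\delta,\delta(t)\}$, and let $s=s_0\pm d$ lie in $[\tau_{\min},\tau_{\max}]$. If $s$ lies between $s_0$ and $\hat s$, then $\hat Q(s)\le\hat Q(s_0)$ by Lemma 6. Outside an event of probability at most $2e^{-t}$, Lemma 7 and the Fenchel–Young inequality then give
$$\begin{aligned}G(d)\le Q(s)-Q(s_0)&\le2\omega(s_0,t)+c_1d\sqrt{t/n}\\&\le2\omega(s_0,t)+\tfrac12G(d)+\tfrac12G^*\big(2c_1\sqrt{t/n}\big).\end{aligned}$$
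Hence $G(d)\le G(\delta(t))$, a contradiction.

So each of the events $\{s_0+d\le\hat s\le\tau_{\max}\}$ and $\{\hat s\le s_0-d\}$ has probability at most $2e^{-t}$. If the corresponding $s$ is out of range, the event is empty. Now let $d$ decrease to $\max\{\underline\delta,\delta(t)\}$. ∎

### Part (b)

Constants $c$ depend only on $C,K,\kappa$ and may change from line to line. Put $w(s)=\omega(s,\log64)$. Each variable in Lemma 7 is within $w(s)$ of its mean with probability at least $31/32$. For two such variables $Z_1,Z_2$, both with radius at most $s$, and a constant $a$, it follows that
$$\mathbb P(Z_1\ge Z_2+a)\ge\tfrac18\quad\Longrightarrow\quad\mathbb EZ_1\ge\mathbb EZ_2+a-2w(s). \tag{5}$$

Let $\Omega$ be the event in (EG). For $f\in\mathcal F_s$ we have $s^2-\tau^2(f)\ge(s-\tau(f))^2$. Therefore, on $\Omega$,
$$\hat Q(s)\ge L(\hat f)+\tfrac\kappa2(s-\hat s)^2-\eta^2\quad\text{for all }s\ge\tau_{\min}. \tag{6}$$

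Let $m$ be a median of $\hat s$, and set $z^2=\eta^2+(m+r_0)/\sqrt n+1/n$. Then
$$w(m+d)\le c(z^2+zd)\qquad(d\ge0). \tag{7}$$

*Step 1: the value at $m$.* On $\{\hat s\ge m\}$, Lemma 6(i) gives $U(m)\ge\hat Q(m)$. By (5),
$$\mathbb EU(m)\ge Q(m)-2w(m). \tag{8}$$

*Step 2: points $s\ge m$.* The event $\Omega\cap\{\hat s\le m\}$ has probability at least $1/4$, and on it $L(\hat f)=U(m)$. By (5), (6) and (8),
$$Q(s)\ge Q(m)+\tfrac\kappa2(s-m)^2-\eta^2-4w(s). \tag{9}$$

*Step 3: localization.* By (7) and (9), we can choose $\bar s=m+c'z$, with $c'=c'(C,K,\kappa)$, so that
$$Q(\bar s)>Q(m)+2w(\bar s),\qquad w(\bar s)\le cz^2.$$
On $\{\hat s\ge\bar s\}$, Lemma 6(ii) gives $\hat Q(m)\ge\hat Q(\bar s)$. So (5) forces $\mathbb P(\hat s\ge\bar s)<1/8$.

*Step 4: points $s\le m$.* On $\{\hat s\le m\}$ we have $U(\bar s)=U(m)$. By (5) and (8),
$$\mathbb EU(\bar s)\ge Q(m)-4w(\bar s).$$
The event $\Omega\cap\{m\le\hat s\le\bar s\}$ has probability at least $1/8$, and on it $L(\hat f)=U(\bar s)$. By (5) and (6),
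$$Q(s)\ge Q(m)+\tfrac\kappa2(s-m)^2-\eta^2-6w(\bar s). \tag{10}$$

*Step 5: conclusion.* Combining (7), (9) and (10),
$$Q(s)-Q(m)\ge\tfrac\kappa4(s-m)^2-cz^2\quad\text{for all }s\ge\tau_{\min}. \tag{11}$$
Since $Q(s_0)\le Q(m)$, this gives $|s_0-m|\le cz$.

Put $z_0^2=\eta^2+(s_0+r_0)/\sqrt n+1/n$, which is at most $\eta^2+\Psi(1)^2$. Then $z^2\le z_0^2+czz_0$, so $z\le cz_0$. Now (2) follows from (11), from $Q(s_0)\le Q(m)$, and from
$$(s-m)^2\ge\tfrac12(s-s_0)^2-(s_0-m)^2.$$

By (2), condition (M) holds with $G(u)=\kappa u^2/16$, $\underline\delta=c(\eta+\Psi(1))$ and $\tau_{\max}=\infty$. Part (a) gives (3). ∎

## 4. Proofs of Theorem 2 and Corollary 3

Reducing to the discrete cube through a second sample is an idea from Panchenko [12]. Locating a minimizer by comparing optimal values is familiar in Gaussian models; see for example [13].

We use Talagrand's inequality [14]. If $\pi$ is the uniform measure on $\{-1,1\}^n$ and $S$ is a nonempty subset, then
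$$\int\exp\big(\operatorname{dist}(e,\operatorname{conv}S)^2/8\big)\,d\pi(e)\le1/\pi(S). \tag{12}$$

Subscripts, as in $\hat f_x$ and $\Delta_x$, indicate the sample used.

**Proposition 8.** *Let $A,B$ be measurable sets of samples. Let $v\ge0$ be a measurable function of the sample with $v\le\bar v$ on $A$. Suppose that*
$$\Delta_y(\hat f_x)>2(v(x)+\bar v)\sqrt{t/n}\quad\text{for all }x\in B,\ y\in A. \tag{13}$$
*Then $\mathbb P(X\in A)\,\mathbb P(X\in B)\le2e^{-t}+\mathbb P(W>v(X))$.*

*Proof.* Fix two samples $x,x'$. For $e\in\{-1,1\}^n$, let $x^e$ have $i$th coordinate $x_i$ if $e_i=1$ and $x_i'$ otherwise. Put
$$A_0=\{e:x^e\in A,\ W(x^e,x^{-e})\le v(x^e)\},$$
and define $B_0$ in the same way. We claim that
$$\min\{\pi(A_0),\pi(B_0)\}\le2e^{-t}. \tag{14}$$

The criterion $L_e(f)=\frac1n\sum_i(f-f^*)(x_i^e)+\operatorname{pen}(f)$ is affine in $e$. Its gradient $p(f)$ has coordinates
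$$p_i(f)=\frac{(f-f^*)(x_i)-(f-f^*)(x_i')}{2n}.$$
It is minimized by $f_e=\hat f_{x^e}$. Let $M(e)=L_e(f_e)$. For $e\in A_0\cup B_0$ we have $|p(f_e)|\le v(x^e)/(2\sqrt n)$.

Let $S,S'\subset A_0\cup B_0$ both have measure greater than $e^{-t}$. By (12), some $e\in S$ is within distance $4\sqrt t$ of $\operatorname{conv}S'$. A linear function attains its minimum over $\operatorname{conv}S'$ at a point of $S'$. Hence some $e'\in S'$ satisfies
$$M(e')+\Delta_{x^{e'}}(f_e)=L_{e'}(f_e)\le M(e)+2v(x^e)\sqrt{t/n}. \tag{15}$$

Suppose (14) fails. Let $a$ and $b$ be medians of $M$ on $A_0$ and on $B_0$. We apply (15) twice.

* With $S=B_0\cap\{M\le b\}$ and $S'=A_0\cap\{M\ge a\}$, hypothesis (13) gives $a+2\bar v\sqrt{t/n}<b$.
* With $S=A_0\cap\{M\le a\}$ and $S'=B_0\cap\{M\ge b\}$, the bound $\Delta\ge0$ gives $b\le a+2\bar v\sqrt{t/n}$.

This contradiction proves (14).

Exchanging coordinates between $X$ and $X'$ preserves their joint law. Averaging over all exchanges and using (14),
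$$\mathbb P\big(X\in A,\ X'\in B,\ W(X,X')\le v(X),\ W(X',X)\le v(X')\big)\le2e^{-t}.$$
Removing the two restrictions on $W$ adds at most
$$\mathbb P(X\in A,\,W>v(X))+\mathbb P(X\in B,\,W>v(X)).$$
By (13), $A$ and $B$ are disjoint, so this sum is at most $\mathbb P(W>v(X))$. ∎

*Proof of Theorem 2.* Let $A$ be the intersection of the event in the hypothesis with $\{\varphi(\hat f)\le m\}$. It has probability at least $1/4$. Let
$$B=\big\{x:\varphi(\hat f_x)\ge m,\ \Gamma(\varphi(\hat f_x)-m)>2(v(x)+\bar v)\sqrt{t/n}\big\}.$$
Since $\Gamma$ is nondecreasing, (13) holds. Thus $\mathbb P(X\in B)\le8e^{-t}+4\mathbb P(W>\hat v)$. Repeat the argument for $-\varphi$ and add the two bounds. ∎

*Proof of Corollary 3.* Take $X_i=(i,Y_i)$, $f_g(i,y)=(y-g_i)^2$ and $f^*=f_{\mathbb E\hat g}$. Put $u=\|\hat g-\mathbb E\hat g\|_n$.

Strong convexity gives $\Delta(f_g)\ge\|g-\hat g\|_n^2$. Also $W\le2bu$, and $\mathbb P(u\le2\rho)\ge3/4$. Apply Theorem 2 with $\Gamma(x)=x^2$, $\hat v=2bu$ and $\bar v=4b\rho$. Writing $a=4b\sqrt{t/n}$, we get, with probability at least $1-16e^{-t}$,
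$$\big(\varphi(\hat g)-\operatorname{med}\varphi(\hat g)\big)^2\le a(u+2\rho). \tag{16}$$

Apply this first to $u$ itself, whose median is at most $2\rho$. Then $x=(u-2\rho)_+$ satisfies $x^2\le a(x+4\rho)$, so $x\le a+2\sqrt{a\rho}$. Hence $u+2\rho\le(2\sqrt\rho+\sqrt a)^2$. Substitute this into (16) for the given $\varphi$ and take a union bound. ∎

## 5. Verifying empirical growth

**Proposition 9.** *Consider a convex problem and a seminorm $\|\cdot\|$ on the parameters. Suppose that:*

1. *for some $a>0$, with probability at least $3/4$, $\Delta(f_g)\ge a\|g-\hat g\|^2-\eta^2$ for all $g$;*
2. *the map $g\mapsto\sqrt{P(f_g-f^0)}$ is $\Lambda$-Lipschitz;*
3. *$\operatorname{pen}(f_g)=I(g)^q$, where $I\ge0$ is convex (possibly zero) and $q>1$.*

*Then (EG) holds with $\kappa=\frac12\min\{a/\Lambda^2,\,q-1,\,1\}$.*

*Proof.* If $q>2$, replace $(I,q)$ by $(I^{q/2},2)$. So assume $q\le2$, and put $x=I(\hat g)$, $y=I(g)$. By optimality and convexity, the function
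$$\lambda\mapsto(1-\lambda)P_nf_{\hat g}+\lambda P_nf_g+((1-\lambda)x+\lambda y)^q$$
on $[0,1]$ is minimized at $0$. Differentiating there gives
$$\Delta(f_g)\ge y^q-x^q-qx^{q-1}(y-x)\ge(q-1)(y^{q/2}-x^{q/2})^2.$$
The last step is the weighted AM–GM inequality $(2-q)y^q+2(q-1)(xy)^{q/2}\ge qx^{q-1}y$.

Average this bound with hypothesis 1. The claim follows because the triangle inequality in $\mathbb R^2$ gives
$$(\tau(f_g)-\tau(\hat f))^2\le\Lambda^2\|g-\hat g\|^2+(y^{q/2}-x^{q/2})^2.\qquad∎$$

Here is a criterion for hypothesis 2. Let $R(g)=P(f_g-f^0)$ with $f^0=f_{g^0}$. Suppose that the derivative of $R$ vanishes at $g^0$ along $\mathcal G$, and that its Hessian lies between $2a_1\|\cdot\|^2$ and $2a_2\|\cdot\|^2$, with $a_1>0$. Integrating the Hessian gives
$$R(g)\ge a_1\|g-g^0\|^2,\qquad|R(g)-R(g')|\le a_2\big(\|g-g^0\|+\|g'-g^0\|\big)\|g-g'\|.$$
Dividing by $\sqrt{R(g)}+\sqrt{R(g')}$ shows that $\Lambda=a_2/\sqrt{a_1}$ works.

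**Linear cases.** In [1, Section 6], $R$ is a squared Hilbert distance to $g^0$ and the centred loss is linear. So Proposition 9 applies with $\eta=0$, and under (B) we obtain (3) for every $q>1$. For $q<2$, [1] proves only an upper deviation bound.

**Exponential families.** Let $f_g=-g+\log\int e^g\,d\nu$, where $\mathcal G$ is convex and $\|g\|_\infty\le B$ on $\mathcal G$. Let $P_g$ have density proportional to $e^g$, and let the data be i.i.d. from $P=P_{g^0}$ with $g^0\in\mathcal G$.

The empirical and population risks both have Hessian $u\mapsto\operatorname{Var}_{P_g}u$. This is within a factor $e^{4B}$ of $\|u\|^2:=\operatorname{Var}_Pu$. So (B) holds, and (3) holds with $\eta=0$ for the penalties in Proposition 9. Section 7.1 of [1] additionally assumes $\|\hat g-g^0\|_\infty=o_{\mathbb P}(1)$, and concludes only that $\tau(\hat f)-s_0=o_{\mathbb P}(s_0)$.

**Random-design regression.** Let $X_i=(Z_i,Y_i)$ be i.i.d. and $f_g(z,y)=\ell(g(z),y)$. Let $\mathcal G$ be a convex class of functions with values in a bounded interval. On that interval, assume that the derivatives of $\ell$ in its first argument satisfy
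$$|\ell'|\le a_0,\qquad 0<2a_1\le\ell''\le2a_2.$$
This covers logistic regression, and least squares with bounded responses.

Assume also that $\mathbb E[\ell'(g^0(Z),Y)(g-g^0)(Z)]=0$ for all $g\in\mathcal G$. This holds if the model is well specified or if $g^0$ is an interior point. With $\|\cdot\|$ the $L^2$ norm of the design law, (B) and hypothesis 2 follow. Moreover $\Delta(f_g)\ge a_1\|g-\hat g\|_n^2$, where $\|\cdot\|_n$ is the empirical $L^2$ norm.

It remains to compare the two norms. Suppose every $g\in\mathcal G$ is within sup-distance $\epsilon$ of a $d$-dimensional space $V$ such that
$$\|u\|_\infty^2\le Ad\|u\|^2\quad(u\in V),\qquad 8Ad\log(4d)\le n.$$
The matrix Chernoff bound [15] gives $\|u\|_n^2\ge\|u\|^2/2$ for all $u\in V$, except with probability $de^{-n/(8Ad)}\le1/4$. The triangle inequality then gives
$$\|g-g'\|\le\sqrt2\,\|g-g'\|_n+5\epsilon\qquad(g,g'\in\mathcal G).$$
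So hypothesis 1 holds with $\eta=O(\epsilon)$, and (3) follows. We note three consequences.

* *Finite-dimensional models.* Let $\mathcal G\subset V$ and $\operatorname{pen}=0$, so $\eta=0$. Symmetrization and contraction give $E(s)\lesssim s\sqrt{d/n}$, hence $s_0+r_0\lesssim\sqrt{d/n}$. Therefore
$$\tau(\hat f)-s_0=O_{\mathbb P}\big(d^{1/4}/\sqrt n\big)\quad\text{for $d$ up to order }n/\log n.$$
When $s_0\asymp\sqrt{d/n}$, the relative error is $O_{\mathbb P}(d^{-1/4})$. Under the analogous assumption on its centre, [7] states the relative error $\sqrt d/n^{1/4}\vee\sqrt{\log n/d}$, for least squares and $d\le\sqrt n/\log n$. Our bound is the smaller one when $d\gg n^{1/3}$.

* *Hölder classes.* Take a Hölder ball of smoothness $\alpha$ on $[0,1]^p$, with design density bounded above and below. Piecewise polynomials give $\eta\lesssim(\log n/n)^{\alpha/p}$. This is of smaller order than the minimax rate $n^{-\alpha/(2\alpha+p)}$ for all $\alpha$ and $p$.

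* *Arbitrary convex penalties and misspecification.* Theorem 2 needs only hypothesis 1. Suppose $\|\hat g-g^*\|_n+\|\hat g-g^*\|=O_{\mathbb P}(\rho_n)$ for a deterministic $g^*\in\mathcal G$. With $f^*=f_{g^*}$, the bound on $\ell'$ and the conditional Markov inequality give $W=O_{\mathbb P}(\rho_n)$. So each 1-Lipschitz functional of $\hat g$ is within $O_{\mathbb P}(\epsilon+\rho_n^{1/2}n^{-1/4})$ of its median. This includes the prediction error under $\ell_1$ and total-variation penalties.

## 6. Proofs of Theorems 4 and 5

The key observation is that every Lipschitz function on a sphere is, after an affine rescaling, the error of a constrained least squares estimator. Write $\Pi_{\mathcal K}$ for Euclidean projection onto $\mathcal K$.

**Lemma 10.** *Let $S\subset\{x\in\mathbb R^k:|x|=R\}$, and let $\psi:S\to[0,R/5]$ be 1-Lipschitz. There is a compact convex set $\mathcal K\subset\mathbb R^{k+1}$ containing $0$ such that*
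$$|\Pi_{\mathcal K}(x,0)|=\tfrac45R+\tfrac14\psi(x)\qquad(x\in S).$$
*It is the closed convex hull of $0$ and points $(\lambda_xx,b_x)$, $x\in S$, with $0\le\lambda_x\le1$ and $|b_x|\le R/2$.*

*Proof.* By scaling, take $R=1$. Put $N_x=\frac45+\frac14\psi(x)\in[0.8,0.85]$. Define $\alpha_x\in(0,\pi/2)$ by $\cos\alpha_x=\frac54-N_x^2$.

Then $\frac12\le\cos\alpha_x\le0.61$. On this range $|d\alpha/dN|=2N/\sin\alpha<2.2$. Writing $\gamma=1-\langle x,y\rangle=\frac12|x-y|^2$ for $x,y\in S$, we get
$$(\alpha_x-\alpha_y)^2\le0.55^2|x-y|^2\le\gamma.$$

Define the unit vectors $u_x=(x\cos\alpha_x,\sin\alpha_x)$ and the points $\theta_x=(x,0)-\frac12u_x$. Then $|\theta_x|^2=\frac54-\cos\alpha_x=N_x^2$. Let $\mathcal K$ be the closed convex hull of $0$ and the points $\theta_x$.

We have $\langle u_x,0-\theta_x\rangle=\frac12-\cos\alpha_x\le0$. For $y\in S$,
$$\begin{aligned}\langle u_x,\theta_y-\theta_x\rangle&=-\gamma\cos\alpha_x\big(1-\tfrac12\cos\alpha_y\big)+\tfrac12\big(1-\cos(\alpha_x-\alpha_y)\big)\\&\le-\tfrac14\gamma+\tfrac14(\alpha_x-\alpha_y)^2\le0.\end{aligned}$$
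Thus $\langle(x,0)-\theta_x,\theta-\theta_x\rangle\le0$ for every $\theta\in\mathcal K$. This says that $\Pi_{\mathcal K}(x,0)=\theta_x$. ∎

### Proof of Theorem 4(a)

Take $S=\{-1,1\}^k$, $R=\sqrt k$ and $\psi(x)=\frac15\sqrt{(\sum_ix_i)_+}$. This is a version of the classical example of a poorly concentrated Lipschitz function on the cube; see [16, Chapter 1]. It is 1-Lipschitz because $|\sum_ix_i-\sum_iy_i|\le|x-y|^2/2$ on $S$.

Let $\mathcal K$ be given by Lemma 10. Let $\mathcal G\subset[-1,1]^n$ be its image under the isometry
$$(x,b)\mapsto(x,\ bk^{-1/2}\mathbf 1_k,\ 0).$$
For $f_g(i,y)=(y-g_i)^2$ and $Y=\varepsilon$, we have $\tau(f_g)=\|g\|_n$. The stated values of $K,C,\kappa,\eta$ are immediate. Since $\mathcal G$ lies in a subspace of dimension $k+1$, we have $E(s)\le2s\sqrt{(k+1)/n}$. So (B) holds with $r_0^2=72(k+1)/n$.

Put $\Sigma=\sum_{i\le k}\varepsilon_i$ and $z=k^{-1/2}\sum_{k<i\le2k}\varepsilon_i$. The estimator is the image of $\Pi_{\mathcal K}(\varepsilon_1,\dots,\varepsilon_k,z)$. Projections are 1-Lipschitz, so
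$$\Big|\sqrt n\,\tau(\hat f)-\tfrac45\sqrt k-\tfrac1{20}\sqrt{\Sigma_+}\Big|\le|z|. \tag{17}$$
The event $\{|z|\le2\}$ has probability at least $3/4$ and is independent of $\Sigma$. Comparing (17) with (3) shows that $s_0\asymp\sqrt{k/n}$ for large $k$. Hence $\Psi(t)\asymp(kt)^{1/4}/\sqrt n$ for $1\le t\le k$.

Split the first $k$ coordinates into $j=\lceil t/3\rceil$ blocks, each of size at least $k/(2j)$. By symmetry and the Paley–Zygmund inequality, a sum of $l$ signs is at least $\sqrt l/2$ with probability at least $3/32>e^{-3}$. Therefore
$$\mathbb P\big(\Sigma\ge\sqrt{kt}/5\big)\ge e^{-3j}\ge e^{-t-3}.$$

So both events
$$\{\Sigma\le0,\ |z|\le2\},\qquad\{\Sigma\ge\sqrt{kt}/5,\ |z|\le2\}$$
have probability at least $\frac34e^{-t-3}$. By (17), the values of $\sqrt n\,\tau(\hat f)$ on the two events are separated by at least $(kt)^{1/4}/45-4$. For large $k$ this is at least $(kt)^{1/4}/90$. Every real number is at least half this distance from all the values taken on one of the two events. ∎

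### Proof of Theorem 4(b)

Let $N$ be a large integer, $k=N^4$ and $n=(N+1)k$. Split the coordinates into blocks $B_0,\dots,B_N$ of size $k$. Let $X_i=(i,\varepsilon_i)$ with Rademacher $\varepsilon_i$, and let $f_\theta(i,e)=\theta_i^2-e\theta_i$. Put
$$h=N^2\sqrt{\log N},\qquad b_j=N^2(\sqrt h+j),\qquad T_j=4k+h+b_j\qquad(1\le j\le N).$$
For large $N$ we have $b_j\le2N^2\sqrt h\le k$ and $N^2\sqrt h\le T_j-4k\le3N^2\sqrt h$. Hence
$$\sqrt h/5\le\sqrt{T_j}-2N^2\le\sqrt h. \tag{18}$$

The parameters are $0$ and the vectors $\theta^{j,u}$, for $1\le j\le N$ and $u\in\{-1,1\}^k$. The vector $\theta^{j,u}$ equals $b_ju/k$ on $B_0$, equals $1$ on $B_j$, and vanishes elsewhere.

We have $nPf_\theta=n\sigma^2(f_\theta)=|\theta|^2\le2k$. Thus $f^0=0$, $K=2$ and $C=1$. We can choose a nonnegative penalty such that
$$n\tau^2(f^0)=4k,\qquad n\tau^2(f_{\theta^{j,u}})=T_j.$$
With $\xi_j=\sum_{i\in B_j}\varepsilon_i$,
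$$\max_u\ n(P_n-P)(f^0-f_{\theta^{j,u}})=b_j+\xi_j.$$

*The margin condition.* If $ns^2<T_1$, then $E(s)=0$. Otherwise let $j$ be the largest index with $T_j\le ns^2$. Since $\xi_i/N^2$ is symmetric with unit variance and $\sum_{l\ge0}(x-l)_+\le x_++x_+^2/2$,
$$nE(s)\le b_j+\sum_{i\le j}\mathbb E\big(\xi_i-(j-i)N^2\big)_+\le b_j+N^2.$$
Consequently
$$nQ(s)-4k\ge(ns^2-T_j)+h-N^2\ge\big(\sqrt n\,s-\sqrt{T_j}\big)^2+h/2.$$
So $s_0=\tau_{\min}=2N^2/\sqrt n$. Together with (18), this gives $Q(s)-Q(s_0)\ge(s-s_0)^2/4$ for all $s\ge s_0$.

*The complexity condition.* The same bounds give $E(s)\le\mathcal J(s):=s_0\sqrt{s^2-s_0^2}$ for large $N$. The function $(\mathcal J^{-1}(u))^2=s_0^2+u^2/s_0^2$ is strictly convex. So Condition 4.2 of [1] holds with $m_n=1$, and it yields $r_0^2=30s_0^2$.

*The deviation.* We have $nL(f^0)=4k$ and $\min_unL(f_{\theta^{j,u}})=4k+h-\xi_j$. By the Berry–Esseen theorem, $\mathbb P(\xi_j>h)=N^{-1/2-o(1)}$. The $\xi_j$ are independent, so with probability tending to one some $\xi_j$ exceeds $h$. On that event $\hat f\ne f^0$, and (18) gives
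$$\tau(\hat f)-s_0\ge\frac{\sqrt h}{5\sqrt n}\asymp\Psi(\log n).\qquad∎$$

### Proof of Theorem 5

Take $\operatorname{med}$ to be the smallest median. Define
$$\alpha(u)=\sup_{n,\mathcal K}\mathbb P\Big(\big||\Pi_{\mathcal K}\varepsilon|-\operatorname{med}|\Pi_{\mathcal K}\varepsilon|\big|>u\Big),\qquad\beta(r)=\sup_{n,A}\mathbb P\big(\operatorname{dist}(\varepsilon,A)>r\big).$$
Here $\mathcal K\subset\mathbb R^n$ ranges over closed convex sets containing $0$, and $A$ over Borel sets with $\mu^{\otimes n}(A)\ge1/2$.

We use two known characterizations.

* $\beta(r)\to0$ if and only if $\mu$ satisfies a Poincaré inequality. Necessity is due to Gozlan, Roberto and Samson [17]. Sufficiency is due to Gromov and Milman and is also proved in [17].
* $\beta(r)\le Ae^{-ar^2}$ for some $A,a>0$ if and only if $\mu$ satisfies $T_2$ (Gozlan [18]).

Proximal maps are 1-Lipschitz. So $T$ is a 1-Lipschitz function of $\varepsilon$, as in [1], and $\mathbb P(|T-\operatorname{med}T|>u)\le2\beta(u)$. This proves sufficiency in (a) and (b). For necessity it is enough to show, with $m_1=\operatorname{med}|\varepsilon_1|$, that
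$$\beta(26u+8m_1)\le3\alpha(u)\qquad(u>0). \tag{19}$$

Since $\beta\le1/2$, we may assume $3\alpha(u)<1/2$. Fix $A\subset\mathbb R^n$ of measure at least $1/2$. For $k\ge n$, put $\xi=(\varepsilon_1,\dots,\varepsilon_k)$, $z=\varepsilon_{k+1}$ and $R=\operatorname{med}|\xi|$. As $\mu$ is non-degenerate, we can take $k$ so large that $R/5>26u+8m_1$.

Define on $\mathbb R^k$ the 1-Lipschitz function
$$\psi(x)=\min\{\operatorname{dist}((x_1,\dots,x_n),A),\ R/5\}.$$
Let $\mathcal K$ be given by Lemma 10 for the whole sphere of radius $R$. Comparing $(\xi,z)$ with $(\bar\xi,0)$, where $\bar\xi$ is a nearest point of that sphere to $\xi$, gives
$$\Big||\Pi_{\mathcal K}(\xi,z)|-\tfrac45R-\tfrac14\psi(\xi)\Big|\le\tfrac54\big||\xi|-R\big|+|z|.$$

Apply the definition of $\alpha$ to the three convex sets $\mathcal K$, $\mathbb R^k$ and $\mathbb R$. With probability at least $1-3\alpha(u)>1/2$,
$$\big||\Pi_{\mathcal K}(\xi,z)|-\operatorname{med}|\Pi_{\mathcal K}(\xi,z)|\big|\le u,\qquad\big||\xi|-R\big|\le u,\qquad|z|\le m_1+u.$$
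On this event $\psi(\xi)$ lies in a fixed interval of length $26u+8m_1$. The event meets $\{\psi(\xi)=0\}$, which has probability at least $1/2$, so the interval contains $0$.

Hence on this event $\psi(\xi)\le26u+8m_1<R/5$. The distance from $(\varepsilon_1,\dots,\varepsilon_n)$ to $A$ is then at most $26u+8m_1$. This proves (19). ∎
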